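\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
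\newcommand{\emm}{\mathbf{Metric}}
\newcommand{\emf}{\mathbf{Field}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[The environment along the infinite LQG geodesic]{The environment along the infinite geodesic in Liouville Quantum Gravity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the infinite geodesic from the origin in $\gamma$-Liouville Quantum Gravity, $\gamma\in(0,2)$. Basu, Bhatia and Ganguly proved that the rescaled field and metric around a point of $\Gamma$, sampled uniformly in logarithmic length, almost surely converge in law to deterministic limits. They also proved that the limits are singular with respect to the typical field and metric, and absolutely continuous away from the root. We give a short proof of all these statements. We cut $\Gamma$ at the hitting times of concentric circles and apply Birkhoff's theorem to a dilation of the free field. Scaling forces the mean logarithmic length of a piece to equal $\xi Q$, and no regeneration structure, moment bound, rate of mixing or tightness estimate is needed. Singularity is deduced from the uniqueness of $\Gamma$ and Fubini's theorem.
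\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{s:intro}

A geodesic in a random metric space is selected for being short, so the noise along it should differ from the noise around a fixed point. For first passage percolation on $\Z^2$, where the metric comes from independent edge weights, this led Hoffman to a question of the following form (see the account in \cite{BBG}).

\begin{question}\label{q1}
Recenter the environment at a point sampled uniformly from a long geodesic. Does its law converge as the length of the geodesic grows?
\end{question}

Liouville Quantum Gravity (LQG) is a continuum model in which the noise is a Gaussian free field (GFF) $h$ and, formally, the Euclidean length element is multiplied by $e^{\xi h}$. The corresponding metric was constructed in \cite{DDDF,GM}, and its infinite geodesics in \cite{GPS}. Basu, Bhatia and Ganguly \cite{BBG} answered a scale invariant version of Question \ref{q1} in this model and compared the limit with the typical environment. The purpose of this paper is to give a much shorter proof of their three main theorems, which we state after fixing notation.

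\subsection{Definitions and notations}
Fix $\gamma\in(0,2)$, and put $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of $\gamma$-LQG. We write $\D_r(z)$ for the open disk with center $z$ and radius $r$, $\D=\D_1(0)$, and $\C_{(a,b)}=\{a<|z|<b\}$. A point of $\C$ is rational if both its coordinates are. The space of generalized functions on an open set $U$ is $\cD'(U)$.

Throughout, $h$ is a whole plane GFF, $h_r(z)$ is its average over $\partial\D_r(z)$, and the additive constant is fixed by $h_1(0)=0$. The LQG metric is $D_h$. For a metric $d$ and an open set $V$, the induced metric $d(u,v;V)$ is the infimum of the $d$-lengths of paths from $u$ to $v$ in $V$. The curve we study is provided by the following result.

\begin{proposition}[{\cite[Proposition 4.4]{GPS}}]\label{p:ray}
Almost surely there is exactly one path $\Gamma:[0,\infty)\to\C$ with $\Gamma_0=0$ and $D_h(\Gamma_s,\Gamma_t)=|s-t|$ for all $s,t\geq0$.
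\end{proposition}

\subsection{Main results}\label{ss:main}\hfill

\noindent\textbf{The local environment:} We transport the field and the metric from $\D_r(z)$ to $\D$ by setting
\begin{equation}\label{e:view}
h^{z,r}=\big(h(z+r\,\cdot)-h_r(z)\big)\big|_{\D},\qquad
D^{z,r}(u,v)=r^{-\xi Q}e^{-\xi h_r(z)}D_h\big(z+ru,z+rv;\D_r(z)\big).
\end{equation}
The typical environment is $(h^{0,1},D^{0,1})=(h|_\D,D_h(\cdot,\cdot;\D))$. Fix $\delta\in(0,1)$. The environment at a point $x\neq0$ is the pair
\[
\cE_x=\big(h^{x,\delta|x|},D^{x,\delta|x|}\big).
\]

\noindent\textbf{Convergence of the empirical field and metric:} Given $h$, let $\mathfrak t$ be uniform on $(0,t)$, and let $(\emf_t,\emm_t)$ be the environment at $\Gamma_{e^{\mathfrak t}}$. Its conditional law given $h$ is
\begin{equation}\label{e:emp}
\nu_t(A)=\frac1t\int_0^t\one_A(X_s)\,ds,\qquad\text{where } X_s=\cE_{\Gamma_{e^s}}\text{ for } s\in\R.
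\end{equation}
The first two theorems concern these conditional laws. As usual, $H_0^{-\e}(\D)$ is the Sobolev space of order $-\e$ associated with the Dirichlet Laplacian on $\D$.

\begin{maintheorem}\label{main1}
There is a random element $\emf$ of $\bigcap_{\e>0}H_0^{-\e}(\D)$, with a deterministic law, such that the following holds for almost every $h$. For every $\e>0$, $\emf_t$ converges in distribution to $\emf$ in $H_0^{-\e}(\D)$ as $t\to\infty$.
\end{maintheorem}

\begin{maintheorem}\label{main2}
There is a random continuous metric $\emm$ on $\D$, with a deterministic law, such that for almost every $h$, $\emm_t$ converges in distribution to $\emm$ as $t\to\infty$, for the topology of local uniform convergence on $\D\times\D$.
\end{maintheorem}

The convergence is joint, and Theorem \ref{t:erg} gives a formula for the law of the pair $(\emf,\emm)$. We always couple the limits in this way.

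\noindent\textbf{Properties of the limits:} The third theorem says that the limit differs from the typical environment in a singular way at the root, and only there.

\begin{maintheorem}\label{main3}\hfill
\begin{enumerate}
\item[(i)] The laws of $\emf$ and $h|_\D$ are mutually singular. So are those of $\emm$ and $D_h(\cdot,\cdot;\D)$.
\item[(ii)] Let $\delta'\in(0,1)$ and $\A=\C_{(\delta',1)}$. The law of $(\emf|_\A,\emm(\cdot,\cdot;\A))$ is absolutely continuous with respect to that of $(h|_\A,D_h(\cdot,\cdot;\A))$.
\end{enumerate}
\end{maintheorem}

These are Theorems 1--3 of \cite{BBG}. We have included in Theorem \ref{main3} the statements about the metric that appear there as separate propositions.

\section{Idea of proofs}\label{s:idea}

\subsection{Proof sketch for Theorems \ref{main1} and \ref{main2}}
In \cite{BBG} the geodesic is cut at coalescence points, so that each piece is determined by the field in an annulus. The logarithmic length of a piece still depends on all smaller scales. Moment bounds and finite range approximations are used to prove exponential decay of correlations, which gives a law of large numbers. Tightness, and the fact that the limit is a metric, are then proved by further estimates.

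We do not ask the pieces to be locally determined. Dilation by $e$ is an ergodic transformation of the whole field, and Birkhoff's theorem applies to any function of the field. We may therefore cut $\Gamma$ at the logarithmic times $\sigma_n$ at which it first reaches radius $e^n$. The only issue is the integrability of $\sigma_1-\sigma_0$. This variable is nonnegative, so $\sigma_n/n$ converges to its mean, finite or not. But scaling shows that $\sigma_n/n\to\xi Q$ in probability, so the mean is $\xi Q$.

The result is the convergence of $\nu_t(A)$ for each Borel set $A$, to a limit that is by its definition a probability measure on fields and metrics. For this reason tightness does not have to be proved. The argument replaces Sections 4--9 of the arXiv version of \cite{BBG}. It does not recover the correlation bounds obtained there along the way.

\subsection{Proof sketch for Theorem \ref{main3}}
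As in \cite{BBG}, the metrics are told apart by whether a geodesic runs through the origin. That this does not happen for $D_h$ is known (compare \cite[Lemma 4.5]{GPS}), and is shown in \cite{BBG} by constructing shortcuts around the origin. We observe instead that, by scaling, such a geodesic would produce two infinite geodesics from $0$. To pass from metrics to fields we use the following statement, in which one null set serves for all disks.

\begin{proposition}\label{p:function}
There is a measurable map $\Phi:\cD'(\D)\to C(\D\times\D)$ such that almost surely $D^{z,r}=\Phi(h^{z,r})$ for all $z\in\C$ and $r>0$.
\end{proposition}

For each fixed disk this is the locality of the metric. By Fubini's theorem it then holds for almost every disk, and any disk can be exhausted from inside by these. In \cite{BBG} the relation between $\emm$ and $\emf$ is instead derived from Theorem \ref{main3}(ii), by a limit over annuli and an extension across the origin.

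For Theorem \ref{main3}(ii) we keep the strategy of \cite{BBG}: cover $\Gamma$ by countably many locally determined geodesics and use the Markov property. We reduce it to a lemma about a single random point. This is the only place where confluence of geodesics is used, other than through Proposition \ref{p:ray}.

\subsection{Related work}
Besides the strategies just mentioned, the use of stationarity across scales and the description of the limit as a ratio of expectations come from \cite{BBG}. Our general tools are classical. The computation of the mean rests on the fact that a coboundary does not change an ergodic average. The passage from individual sets to weak convergence is Varadarajan's argument for empirical measures \cite{Var}. Using Fubini's theorem over a group to remove exceptional sets is common in ergodic theory; see \cite[Appendix B]{Zim}. Devlin \cite{Dev23,Dev26} has proved, by analysing Liouville first passage percolation, that the coordinate change formula for $D_h$ holds simultaneously for all affine and even all conformal maps. Proposition \ref{p:function} is an elementary relative of those results, which we do not use.

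For Question \ref{q1} and its variants in other models, see \cite{Bat} for first passage percolation, \cite{MSZ} for exponential last passage percolation, \cite{DSV} for the directed landscape and \cite{Mou} for Brownian geometry. Recent results on the interior of LQG geodesics appear in \cite{BK25,BK26}.

\subsection*{Organisation of the paper}
Section \ref{s:prelim} lists the facts that we quote. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s:erg}, and the two parts of Theorem \ref{main3} in Sections \ref{s:sing} and \ref{s:ac}. Section \ref{s:function} proves Proposition \ref{p:function}, using only Section \ref{s:prelim}.

\section{Preliminaries}\label{s:prelim}

\subsection{Gaussian Free Field}
We use the following standard facts; see \cite{She}, \cite[Section 3.1]{DS} and, for the Markov property, \cite[Lemmas 2.1 and 2.2]{GMS}.
\begin{enumerate}
\item[(G1)] The pairings of $h$ with test functions of integral zero determine $h$. They form a centered Gaussian family with
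$\Cov((h,\phi),(h,\psi))=-\iint\phi(x)\psi(y)\log|x-y|\,dx\,dy$.
For fixed $z$ and $r$, the field $h(z+r\,\cdot)-h_r(z)$ has the law of $h$.
\item[(G2)] Almost surely $h_r(z)$ is continuous in $(z,r)$, and $h\in H^{-\e}_{\mathrm{loc}}(\C)$ for all $\e>0$. The process $(h_{e^t}(0))_{t\geq0}$ is a standard Brownian motion.
\item[(G3)] Fix a disk $V=\D_r(z)$ and let $\tilde h=h-h_r(z)$. Then $\tilde h|_V=\mathring h+\mathfrak h$, where $\mathfrak h$ is a random harmonic function on $V$ and $\mathring h$ is a zero boundary GFF on $V$ independent of $(\mathfrak h,\tilde h|_{\C\setminus\overline V})$. For deterministic $f\in C_c^\infty(V)$, the laws of $\mathring h+f$ and $\mathring h$ are equivalent (Cameron--Martin).
\end{enumerate}

\subsection{LQG metric and geodesics}
The metric $D_h$ is a measurable function of $h$ with the following properties. They are contained in the axioms of \cite[Section 1.2]{GM}, except for the compactness in (M1), which follows from \cite[Lemma 3.8]{DFGPS}. Here $c$ is any real random variable.
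\begin{enumerate}
\item[(M1)] Almost surely $D_h$ is a length metric inducing the Euclidean topology, and closed $D_h$-bounded sets are compact. In particular any two points are joined by a geodesic.
\item[(M2)] For a fixed open set $V$, $D_{h+c}(\cdot,\cdot;V)$ is almost surely a measurable function of $(h+c)|_V$.
\item[(M3)] For fixed $z$ and $r$, almost surely $D_h(z+ru,z+rv)=r^{\xi Q}e^{\xi c}D_{h(z+r\cdot)-c}(u,v)$ for all $u,v$.
\end{enumerate}
By (G1), and (M3) with $c=h_r(z)$,
\begin{equation}\label{e:typical}
(h^{z,r},D^{z,r})\overset{d}{=}(h^{0,1},D^{0,1})\qquad\text{for each fixed }(z,r).
\end{equation}
By (M1), the Arzel\`a--Ascoli theorem and the uniqueness in Proposition \ref{p:ray}, almost surely
\begin{equation}\label{e:limit}
\text{any unit speed geodesics from $0$ to points $z_n\to\infty$ converge to $\Gamma$ locally uniformly.}
\end{equation}

The next input is needed for Theorem \ref{main3}(ii). Part (b) is stated in the form, and cited with the numbering, used in \cite{BBG}. A version for arbitrary geodesics is now available \cite[Theorem 2]{BK25}.

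\begin{proposition}\label{p:conf}
The following hold almost surely.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.2]{MQ} Any two distinct rational points $u,v$ are joined by a unique $D_h$-geodesic. We denote it by $P^{u,v}$ and parametrize it by $[0,1]$ at constant speed.
\item[(b)] \cite[Lemma 3.10]{GPS} For all $0<a<b$ and all neighbourhoods $U$ of $\Gamma_a$ and $V$ of $\Gamma_b$, there are rational $u\in U$ and $v\in V$ with $P^{u,v}\subseteq\Gamma_{[a,b]}\cup U\cup V$.
\end{enumerate}
\end{proposition}

\subsection{State space and measurability}\label{ss:meas}
Let $d$ be a length metric inducing the Euclidean topology on a domain $U$, and let $V\subseteq U$ be a subdomain. If $d(x,y)<d(x,U\setminus V)$, then nearly shortest paths from $x$ to $y$ stay in $V$. Hence $d(\cdot,\cdot;V)$ agrees with $d$ near each point of $V$. It is thus a length metric inducing the Euclidean topology on $V$, and it gives paths the same lengths as $d$. Subdividing paths also shows that
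\begin{equation}\label{e:chain}
d(x,y;V)=\inf\sum_{i=1}^k d(x_{i-1},x_i),
\end{equation}
where the infimum is over chains $x=x_0,\dots,x_k=y$ in $V$ with rational intermediate points and $d(x_{i-1},x_i)<d(x_{i-1},U\setminus V)$ for each $i$.

Let $\cM\subset C(\D\times\D)$ be the set of length metrics on $\D$ that induce the Euclidean topology, with the local uniform topology. Let $\cH=\bigcap_{\e>0}H_0^{-\e}(\D)$, with the topology generated by all these norms; a sequence $\e\downarrow0$ suffices. Then $\cH\times\cM$ is separable and metrizable, and its Borel $\sigma$-algebra is generated by pairings with test functions and evaluations at pairs of points. We will not need completeness.

By (G2) and (M1), almost surely $(h^{z,r},D^{z,r})\in\cH\times\cM$ for all $(z,r)$. This pair is jointly measurable in $(h,z,r)$: the pairings of $h^{z,r}$ are continuous in $(z,r)$, and \eqref{e:chain} is a countable infimum. Formula \eqref{e:chain} also shows that inducing a metric on an annulus is a measurable operation. Finally, for $\theta\in(0,1)$ consider the equations
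\begin{equation}\label{e:theta}
d(u,x)=\theta\, d(u,v),\qquad d(x,v)=(1-\theta)\,d(u,v).
\end{equation}
Having a solution $x$ in a given compact set is a closed condition on $d$. So the event that there is exactly one solution, and that solution, are measurable in $d$. In particular $P^{u,v}$ is measurable, and hence so is $\Gamma$, by \eqref{e:limit}.

\section{Ergodicity and the proofs of Theorems \ref{main1} and \ref{main2}}\label{s:erg}

We regard random variables as functions of $h$, and define
\[
Th=h(e\,\cdot)-h_e(0),\qquad\text{so that}\qquad T^nh=h(e^n\,\cdot)-h_{e^n}(0).
\]

\begin{lemma}\label{l:erg}
The map $T$ preserves the law of $h$ and is ergodic.
\end{lemma}

\begin{proof}
Invariance is part of (G1). Let $\phi,\psi$ be test functions of integral zero. The function $p(w)=\int\psi(y)\log|w-y|\,dy$ is continuous, so
\[
\Cov\big((h,\phi),(T^nh,\psi)\big)=-\iint\phi(x)\psi(y)\log|x-e^ny|\,dx\,dy=-\int\phi(x)\,p(e^{-n}x)\,dx
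\]
tends to $-p(0)\int\phi=0$. Since the pairings are jointly Gaussian, $\E[F\cdot(G\circ T^n)]\to\E F\,\E G$ whenever $F$ and $G$ are bounded continuous functions of finitely many of them. Such functions are dense in $L^2$ by (G1). Thus $T$ is mixing, and hence ergodic.
\end{proof}

The path $\Gamma$ is continuous and unbounded, and starts at $0$. Therefore
\[
\sigma_n=\inf\{s\in\R:|\Gamma_{e^s}|=e^n\},\qquad n\geq0,
\]
is an increasing sequence of real numbers. Recall $X_s$ and $\nu_t$ from \eqref{e:emp}.

\begin{theorem}\label{t:erg}
The formula
\begin{equation}\label{e:nu}
\nu(A)=\frac1{\xi Q}\,\E\int_{\sigma_0}^{\sigma_1}\one_A(X_s)\,ds
\end{equation}
defines a Borel probability measure on $\cH\times\cM$. For each Borel set $A$, almost surely $\nu_t(A)\to\nu(A)$ as $t\to\infty$. Moreover, almost surely $\nu_t\to\nu$ weakly.
\end{theorem}

\begin{proof}
\textbf{Step 1: Scaling.} Put $S_n=\xi Qn+\xi h_{e^n}(0)$. By (M3), almost surely
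\begin{equation}\label{e:scale}
D_h(e^nu,e^nv)=e^{S_n}D_{T^nh}(u,v)\qquad\text{for all }u,v\in\C,\ n\geq0.
\end{equation}
So $t\mapsto e^{-n}\Gamma_{e^{S_n}t}$ is a unit speed infinite geodesic from $0$ for $T^nh$, and by uniqueness it equals $\Gamma\circ T^n$. Substituting \eqref{e:scale} and $(T^nh)_r(z)=h_{e^nr}(e^nz)-h_{e^n}(0)$ in \eqref{e:view} gives
\begin{equation}\label{e:cov}
\cE_x\circ T^n=\cE_{e^nx}\qquad\text{for all }x\neq0.
\end{equation}
Consequently,
\begin{equation}\label{e:shift}
X_s\circ T^n=X_{s+S_n},\qquad\sigma_k\circ T^n=\sigma_{k+n}-S_n.
\end{equation}
Let $Z_A=\int_{\sigma_0}^{\sigma_1}\one_A(X_s)\,ds$. The two shifts in \eqref{e:shift} cancel, so $Z_A\circ T^n=\int_{\sigma_n}^{\sigma_{n+1}}\one_A(X_s)\,ds$. Birkhoff's theorem holds, by truncation, for nonnegative functions of possibly infinite mean. With Lemma \ref{l:erg} it gives
\begin{equation}\label{e:birk}
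\frac1n\int_{\sigma_0}^{\sigma_n}\one_A(X_s)\,ds\longrightarrow\E Z_A\in[0,\infty]\qquad\text{almost surely.}
\end{equation}

\textbf{Step 2: The total mass.} Taking $A$ to be the whole space, we get $\sigma_n/n\to\E[\sigma_1-\sigma_0]$ almost surely. On the other hand, by \eqref{e:shift},
\[
\frac{\sigma_n}{n}=\xi Q+\frac{\xi h_{e^n}(0)}{n}+\frac{\sigma_0\circ T^n}{n}.
\]
The last two terms tend to $0$ in probability, because $h_{e^n}(0)\sim N(0,n)$ and $\sigma_0\circ T^n$ has the law of $\sigma_0$. Hence $\E[\sigma_1-\sigma_0]=\xi Q$. Thus $\sigma_n/n\to\xi Q$ almost surely, and $\nu$, which is countably additive by monotone convergence, has total mass one.

\textbf{Step 3: Convergence.} Let $I(t)=\int_{\sigma_0}^t\one_A(X_s)\,ds$. For $0<\sigma_n\leq t\leq\sigma_{n+1}$,
\[
\frac{I(\sigma_n)}{\sigma_{n+1}}\leq\frac{I(t)}t\leq\frac{I(\sigma_{n+1})}{\sigma_n}.
\]
By \eqref{e:birk} and Step 2, both bounds tend almost surely to $\E Z_A/(\xi Q)=\nu(A)$. Since $|\nu_t(A)-I(t)/t|\leq|\sigma_0|/t$, we get $\nu_t(A)\to\nu(A)$ almost surely.

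Now fix a countable base of $\cH\times\cM$ that is closed under finite unions. Almost surely $\nu_t(U)\to\nu(U)$ for every $U$ in the base. Any open set $O$ is an increasing union of such sets $U_k$, so on this event $\liminf_t\nu_t(O)\geq\sup_k\nu(U_k)=\nu(O)$. By the portmanteau theorem, $\nu_t\to\nu$ weakly.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $(\emf,\emm)$ have law $\nu$. The projections from $\cH\times\cM$ to each $H_0^{-\e}(\D)$ and to the space of continuous metrics are continuous, so they preserve the weak convergence in Theorem \ref{t:erg}.
\end{proof}

For the remaining sections we note a direct consequence of \eqref{e:nu}. For a Borel set $A$,
\begin{equation}\label{e:transfer}
\text{if almost surely $\cE_{\Gamma_t}\in A$ for Lebesgue almost every $t>0$, then $\nu(A)=1$.}
\end{equation}

\begin{remark}
The only properties of $\cE$ used in Theorem \ref{t:erg} are \eqref{e:cov} and joint measurability with values in a separable metrizable space. The theorem therefore applies to any other observable with these properties, such as the rescaled LQG area measure. Also, an infinite geodesic $\Gamma'$ that merges with $\Gamma$, say $\Gamma'_s=\Gamma_{s+c}$ for large $s$, has the same limit $\nu$. Indeed $|s^{-1}-(s+c)^{-1}|$ is integrable at infinity, so the two empirical measures differ by $O(1/t)$ in total variation.
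\end{remark}

\section{Singularity: proof of Theorem \ref{main3}(i)}\label{s:sing}

Say that $x$ is \emph{between} $u$ and $v$ for a metric $d$ if $d(u,v)=d(u,x)+d(x,v)$.

\begin{lemma}\label{l:between}
Almost surely there are no $u,v\neq0$ such that $0$ is between $u$ and $v$ for $D_h$.
\end{lemma}

\begin{proof}
Let $R\in[0,\infty]$ be the supremum of $\min(|u|,|v|)$ over all $u,v\in\C$ with $0$ between them. By \eqref{e:scale}, $R\circ T=R/e$. The disjoint events $\{e^k\leq R<e^{k+1}\}$, $k\in\Z$, therefore have equal probabilities, so $R\in\{0,\infty\}$ almost surely.

Suppose $R=\infty$. Choose $u_n,v_n\to\infty$ with $0$ between them, and unit speed geodesics $P_n$ and $P_n'$ from $0$ to $u_n$ and $v_n$. Together they form a geodesic from $u_n$ to $v_n$, so $D_h(P_n(1),P'_n(1))=2$ for large $n$. But by \eqref{e:limit} both points converge to $\Gamma_1$, a contradiction. Hence $R=0$ almost surely.
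\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(i)]
Let $\cG$ be the set of $d\in C(\D\times\D)$ such that every neighbourhood of $0$ contains points $u,v\neq0$ with $d(u,v)=d(u,0)+d(0,v)$. It is Borel, since the existence of such points with $1/m\leq|u|,|v|\leq1/n$ is a closed condition for all $m>n\geq2$.

Near the origin, $D^{z,r}$ is a constant multiple of $D_h(z+r\,\cdot,z+r\,\cdot)$, by Section \ref{ss:meas}. So Lemma \ref{l:between} gives $D^{0,1}\notin\cG$ almost surely. On the other hand, $\Gamma_t$ is between $\Gamma_{t-\eta}$ and $\Gamma_{t+\eta}$ for all $0<\eta<t$, so the metric in $\cE_{\Gamma_t}$ belongs to $\cG$ for every $t>0$. By \eqref{e:transfer}, $\emm\in\cG$ almost surely.

By Proposition \ref{p:function}, the same two facts show that almost surely $h^{0,1}\notin\Phi^{-1}(\cG)$, while the field in $\cE_{\Gamma_t}$ belongs to $\Phi^{-1}(\cG)$ for every $t>0$. By \eqref{e:transfer}, $\emf\in\Phi^{-1}(\cG)$ almost surely.
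\end{proof}

\section{Absolute continuity: proof of Theorem \ref{main3}(ii)}\label{s:ac}

Write $\pi(g,d)=(g|_\A,d(\cdot,\cdot;\A))$. Fix a measurable set $A$ with $\P(\pi(h^{0,1},D^{0,1})\in A)=0$, and consider the random set
\[
N=\{x\neq0:\pi(\cE_x)\in A\}.
\]
By \eqref{e:transfer}, it suffices to show that almost surely $\Gamma$ spends zero time in $N$. By \eqref{e:typical}, $\P(x\in N)=0$ for each fixed $x$. We first extend this to points chosen using only the nearby field.

For $q\neq0$, let $\rho=\delta\delta'|q|/4$, $B_q=\D_\rho(q)$ and $\tilde h=h-h_{2\rho}(q)$.

\begin{lemma}\label{l:point}
Fix $q\neq0$ and a measurable map $F:\cD'(B_q)\to B_q$. Then $F(\tilde h|_{B_q})\notin N$ almost surely.
\end{lemma}

\begin{proof}
Let $V=\D_{2\rho}(q)$ and $W=\C\setminus\overline V$. Write $\tilde h|_V=\mathring h+\mathfrak h$ as in (G3), and let $\mathscr F$ be the completed $\sigma$-algebra generated by $(\mathfrak h,\tilde h|_W)$.

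For $x\in B_q$ we have $|x|>3|q|/4$, so $\delta\delta'|x|>3\rho$ and the closure of the annulus $x+\delta|x|\A$ lies in $W$. Adding a constant to $h$ does not change $\cE_x$. Hence $\pi(\cE_x)$ is computed, jointly measurably in $x\in B_q$, from $\tilde h|_W$, its circle averages and $D_{\tilde h}(\cdot,\cdot;W)$. By (M2), the set $N\cap B_q$ is therefore determined by $\mathscr F$.

Let $m$ be the law of $F(\mathring h|_{B_q})$, a deterministic measure. Choose $\chi\in C_c^\infty(V)$ equal to $1$ on $B_q$. Then $\tilde h=\mathring h+\chi\mathfrak h$ on $B_q$, so by (G3) the conditional law of $F(\tilde h|_{B_q})$ given $\mathscr F$ is absolutely continuous with respect to $m$. Finally, $\E\, m(N)=\int\P(x\in N)\,m(dx)=0$. So $m(N)=0$ almost surely, and $\P(F(\tilde h|_{B_q})\in N\mid\mathscr F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
Fix a rational $q\neq0$, distinct rational $u,v\in B_q$, and $\theta\in(0,1)$. Let $d=D_{\tilde h}(\cdot,\cdot;B_q)$, which is a constant multiple of $D_h(\cdot,\cdot;B_q)$. Let $Y$ be the solution of \eqref{e:theta} in $B_q$ if there is exactly one, and $Y=q$ otherwise. By (M2) and Lemma \ref{l:point}, $Y\notin N$ almost surely.

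On the event $P^{u,v}\subseteq B_q$ we have $Y=P^{u,v}(\theta)$. Indeed, this point solves \eqref{e:theta}, and $D_h(u,v;B_q)=D_h(u,v)$. Any solution $x$ then satisfies $D_h(u,x)\leq\theta D_h(u,v)$ and $D_h(x,v)\leq(1-\theta)D_h(u,v)$. So it lies at fraction $\theta$ along a $D_h$-geodesic from $u$ to $v$, and that geodesic is unique. By Fubini's theorem in $\theta$, we conclude that almost surely
\begin{equation}\label{e:rational}
\text{for all rational $q,u,v$ with $P^{u,v}\subseteq B_q$, the path $P^{u,v}$ spends zero time in $N$.}
\end{equation}

Now fix a realization for which \eqref{e:rational} and Proposition \ref{p:conf} hold, and let $t>0$. Choose a rational $q\neq0$ with $\Gamma_t\in B_q$, and then $\eta\in(0,t/2)$ such that $B_q$ contains the $D_h$-ball of radius $3\eta$ around $\Gamma_t$. Let $U$ and $V$ be the open $D_h$-balls of radius $\eta$ around $\Gamma_{t-2\eta}$ and $\Gamma_{t+2\eta}$. Proposition \ref{p:conf}(b) gives rational $u\in U$ and $v\in V$ with
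\[
P^{u,v}\subseteq\Gamma_{[t-2\eta,t+2\eta]}\cup U\cup V\subseteq B_q.
\]
The function $D_h(0,\cdot)$ is less than $t-\eta$ on $U$ and greater than $t+\eta$ on $V$. So it takes each value $s\in[t-\eta,t+\eta]$ at a point of $P^{u,v}$ outside $U\cup V$, and this point must be $\Gamma_s$. Thus $\Gamma_{[t-\eta,t+\eta]}$ is a segment of $P^{u,v}$. Both paths have constant speed, so by \eqref{e:rational}, $\Gamma_s\notin N$ for almost every $s\in(t-\eta,t+\eta)$. Countably many such intervals cover $(0,\infty)$, which completes the proof.
\end{proof}

\section{The metric is a function of the field in every disk}\label{s:function}

\begin{proof}[Proof of Proposition \ref{p:function}]
Fix $\phi\in C_c^\infty(\D)$ with $\int\phi=1$. By (M2) there is a measurable $\Psi_0:\cD'(\D)\to C(\D\times\D)$ with $D_{h-(h,\phi)}(\cdot,\cdot;\D)=\Psi_0(h|_\D-(h,\phi))$ almost surely. Put $\Psi(g)=e^{\xi(g,\phi)}\Psi_0(g-(g,\phi))$. Then $\Psi(h^{0,1})=D^{0,1}$ almost surely by (M3), and
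\begin{equation}\label{e:weyl}
\Psi(g+c)=e^{\xi c}\Psi(g)\qquad\text{for all }g\in\cD'(\D),\ c\in\R.
\end{equation}
For a generalized function $g$ and a disk $V=\D_b(a)$ in its domain, define $d_{g,V}$ on $V\times V$ by
\[
d_{g,V}(a+bu,a+bv)=b^{\xi Q}\,\Psi\big(g(a+b\,\cdot)|_\D\big)(u,v).
\]
By \eqref{e:typical} and \eqref{e:weyl}, for each fixed $V$ we have $d_{h,V}=D_h(\cdot,\cdot;V)$ almost surely. Give the set of disks the Lebesgue measure $da\,db$. By Fubini's theorem, almost surely
\begin{equation}\label{e:ae}
d_{h,V}=D_h(\cdot,\cdot;V)\qquad\text{for almost every disk }V.
\end{equation}

Fix such a realization, take any $(z,r)$, and let $g=h^{z,r}$. By the definition of $d_{g,V}$ and \eqref{e:weyl}, for every disk $V\subseteq\D$ and all $u,v\in V$,
\[
d_{g,V}(u,v)=r^{-\xi Q}e^{-\xi h_r(z)}\,d_{h,z+rV}(z+ru,z+rv).
\]
The bijection $V\mapsto z+rV$ preserves the class of null sets. So \eqref{e:ae} gives $d_{g,V}=D^{z,r}(\cdot,\cdot;V)$ for almost every disk $V\subseteq\D$. It follows that
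\begin{equation}\label{e:essinf}
D^{z,r}(u,v)=\essinf_{V:\ u,v\in V\subseteq\D}d_{g,V}(u,v)\qquad\text{for all }u,v\in\D.
\end{equation}
Indeed, $D^{z,r}(u,v;V)\geq D^{z,r}(u,v)$ for every $V$. Conversely, $D^{z,r}$ is a length metric, and any path in $\D$, being compact, lies in a set of disks $V\subseteq\D$ of positive measure.

The right side of \eqref{e:essinf} makes sense for every $g\in\cD'(\D)$ and does not involve $(z,r)$. It is measurable in $g$ by Fubini's theorem, since it is less than $c$ exactly when $\{V:d_{g,V}(u,v)<c\}$ has positive measure. If its values at rational pairs $(u,v)$ are finite and uniformly continuous on each compact subset of $\D\times\D$, which is a measurable condition, let $\Phi(g)$ be their continuous extension. Otherwise let $\Phi(g)=0$. By \eqref{e:essinf}, this map has the required property.
\end{proof}

Together with \eqref{e:transfer}, the proposition also gives $\emm=\Phi(\emf)$ almost surely, for the same map $\Phi$ that sends $h|_\D$ to $D_h(\cdot,\cdot;\D)$.

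\end{document}
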